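\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of a Fractional Kakeya Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du \cite{Du} recently found a H\"ormander phase in $\R^3$ which fails the worst compression condition of \cite{GGNSZ} and has a curved Kakeya set of Hausdorff and upper box dimension $5/2$. The lower bound there rests on Nadjimzadah's nonlinear restricted projection theorem \cite{Nad}. We give an elementary proof of Du's theorem, in which the lower bound comes from one application each of the Cauchy--Schwarz inequality and Plancherel's theorem. The only result from fractal geometry that we quote is the classical energy criterion for Hausdorff dimension.
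\end{abstract}

\maketitle

\section{Introduction}

Write $z=(x,t)\in\R^2\times\R$ and $\xi\in\R^2$. A phase $\phi(z;\xi)$, real analytic near the origin, satisfies \emph{H\"ormander's conditions} if
\[
\det\big[\partial_{x_i}\partial_{\xi_j}\phi\big]\neq0
\qquad\text{and}\qquad
\det\big[G\cdot\partial_{\xi_i}\partial_{\xi_j}\nabla_z\phi\big]\neq0,
\]
where $G=\partial_{\xi_1}\nabla_z\phi\times\partial_{\xi_2}\nabla_z\phi$. Solving $\nabla_\xi\phi(x,t;\xi)=\omega$ for $x=X(\omega,t;\xi)$ gives the curve
\[
\Phi(\omega,t;\xi)=(X(\omega,t;\xi),t)
\]
with position $\omega$ and direction $\xi$. A \emph{curved Kakeya set} contains a segment of such a curve for every small $\xi$. The curves are taken in the normal form
\[
X=\omega-t\big(\xi+R(\omega,\xi)\big)+t^2S(\omega,t,\xi),
\]
with $R,S$ analytic, $R=O(|\omega||\xi|)$ and $S=O(|\xi|)$.

For small $\varepsilon>0$, let $B_\varepsilon\subset\R^2$ be the open disc of radius $\varepsilon$ about the origin, and let $I=[-\varepsilon,\varepsilon]$. Take $\omega_0,\eta,\zeta\in B_\varepsilon$ with $\eta\neq\zeta$. We write $D$ for the set of $(s,t)\in I^2$, $s\neq t$, such that exactly one $(\omega,\xi)\in B_\varepsilon\times B_\varepsilon$ satisfies
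\[
X(\omega,s;\xi)=X(\omega_0,s;\eta),\qquad X(\omega,t;\xi)=X(\omega_0,t;\zeta),
\]
and we denote this pair by $(\omega(s,t),\xi(s,t))$.

\begin{definition}[{\cite[Definition 1.23]{GGNSZ}, in the form used in \cite{Du}}]\label{worst}
The \emph{worst compression condition} holds if, for some choice of $\omega_0,\eta,\zeta$,
\begin{enumerate}
\item the points $\Phi(\omega(s,t),\tau;\xi(s,t))$, with $(s,t)\in D$ and $\tau\in I$, make up a two-dimensional surface;
\item near some point of $D$, the functions $\omega(s,t)$ and $\xi(s,t)$ are smooth and $\det[\partial_s\xi\ \ \partial_t\xi]\neq0$.
\end{enumerate}
\end{definition}

Du \cite{Du} answered a question from \cite[Section 1.9]{GGNSZ} by showing that a phase which fails this condition can still have a Kakeya set of dimension $5/2$. The precise statement is Theorem \ref{main} below. The deep step in \cite{Du} is the lower bound. It is obtained for almost every horizontal slice from \cite[Corollary 2.10]{Nad}, a consequence of a Kakeya estimate for general three-parameter families of curves, and the slices are then reassembled.

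Our main simplification is to replace all of this by the direct computation in Lemma \ref{lower}. It uses no Kakeya estimate, projection theorem or slicing inequality, and it needs nothing about the fractal structure of the example. We also define the example by a single series, which removes the coding by digit sequences and the rescaling.

\medskip
\textbf{Attribution.} The phase, the change of variables that straightens the curves, the computation in Lemma \ref{fails} and the covering by planks are from \cite{Du}. Our series is a rewriting of the Heisenberg square used there; see \cite{BHT} for that set. The conclusion of Lemma \ref{lower} also follows from \cite{Nad}. Our proof of it adapts the mechanism behind the $L^2$ gain of a quarter of a derivative for restricted X-ray transforms, due to Greenleaf and Uhlmann \cite{GU}; see also \cite[Section 4.2]{PS}. Fourier transforms and energies were applied to restricted projections in \cite{OO}. A related construction of Chen and Guo is reported in \cite{Du}; we have not seen it.

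\section{The Curves and Their Parameters}

Put $\xi=(p,q)$. Du's phase is $\phi=x\cdot\xi+\psi(t;\xi)$, where
\[
\psi=\frac t2(p^2+q^2)+t^2\Big(pq+\frac{p^3}{6}\Big)+\frac{t^3}{2}p^2 .
\]
Its curves are given by $X=\omega-\nabla_\xi\psi$, that is,
\begin{equation}\label{curves}
\Phi(\omega,t;p,q)=\Big(\omega_1-tp-t^2\Big(q+\frac{p^2}{2}\Big)-t^3p,\ \ \omega_2-tq-t^2p,\ \ t\Big).
\end{equation}
They are in normal form, with $R=0$.

\begin{lemma}\label{fails}
H\"ormander's conditions hold for $\phi$, and the worst compression condition does not.
\end{lemma}

\begin{proof}
The Hessian of $\psi$ in $\xi$ is
\[
H=\begin{bmatrix}t+pt^2+t^3&t^2\\ t^2&t\end{bmatrix}.
\]
The first matrix in H\"ormander's conditions is the identity. The last entry of $G$ is $1$, so the second matrix is $\partial_tH$. Its determinant $1+2pt-t^2$ is positive for $|p|,|t|\le1/2$.

Suppose that Definition \ref{worst} is satisfied. By (2) and the inverse function theorem, we can express $\omega(s,t)$ as a smooth function $W(\xi)$ of $\xi=\xi(s,t)$ on a nonempty open set $U$. By (1), the image of $U\times I$ under $(\xi,t)\mapsto\Phi(W(\xi),t;\xi)$ has no interior, so the Jacobian of this map vanishes. If $\nabla W_1=(\alpha,\beta)$ and $\nabla W_2=(\gamma,\delta)$, this says that
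\[
\det(\nabla W-H)=(\alpha\delta-\beta\gamma)-(\alpha+\delta)t+(1+\beta+\gamma-p\delta)t^2+(p-\delta)t^3=0
\]
for all $t\in I$. Hence $\delta=p=-\alpha$, $\beta+\gamma=p^2-1$ and $\beta\gamma=-p^2$. For fixed $p$, the function $\gamma$ therefore takes only the values $p^2$ and $-1$. This is impossible, since $\partial_q\gamma=\partial_p\delta=1$.
\end{proof}

\begin{theorem}[Du \cite{Du}]\label{main}
The curves \eqref{curves} obey H\"ormander's conditions but not the worst compression condition. For $\varepsilon=1/100$ there are compact sets $E\subset\R^4$ and $K\subset\R^3$ with these properties:
\begin{enumerate}
\item each $(p,q)\in\overline{B_\varepsilon}$ admits some $\omega\in B_{2\varepsilon}$ with $(\omega,p,q)\in E$;
\item $\dim_PE=2$;
\item $K=\{\Phi(\omega,t;p,q):(\omega,p,q)\in E,\ |t|\le\varepsilon\}$;
\item $\dim_HK=\overline{\dim}_BK=5/2$.
\end{enumerate}
In particular, $K$ is a curved Kakeya set.
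\end{theorem}

The first assertion is Lemma \ref{fails}. To construct $E$, let $[x]_j$ be the largest integer multiple of $2^{-j}\varepsilon$ not exceeding $x$, and define the Borel function
\begin{equation}\label{series}
b(p,a)=\sum_{j\ge0}[p]_j\big([a]_{j+1}-[a]_j\big).
\end{equation}
The increments $[a]_{j+1}-[a]_j$ are nonnegative, and those with $j\ge n$ add up to $a-[a]_n$. In particular the series converges, and $|b|\le\varepsilon^2$ when $|p|\le\varepsilon$.

For $r=2^{-n}\varepsilon$, an \emph{$r$-square} is a set $[p_0,p_0+r)\times[a_0,a_0+r)$ with $p_0,a_0\in r\mathbb Z$. On such a square, the first $n$ terms of \eqref{series} are constant, with sum $b_0=b(p_0,a_0)$. So on the square
\begin{equation}\label{flat}
b-b_0-p_0(a-a_0)=\sum_{j\ge n}\big([p]_j-p_0\big)\big([a]_{j+1}-[a]_j\big)\in[0,r^2].
\end{equation}

Now set
\[
\Sigma=\Big\{\Big(p,q+\frac{p^2}{2}\Big):(p,q)\in\overline{B_\varepsilon}\Big\},\qquad
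E_0=\Big\{\Big(-a,\,b(p,a),\,p,\,a-\frac{p^2}{2}\Big):(p,a)\in\Sigma\Big\}.
\]
The set $\Sigma$ is compact and has area $\pi\varepsilon^2$. Let $E$ be the closure of the bounded set $E_0$, and define $K$ by (3). Both sets are compact.

Property (1) holds because $|a|+|b|\le\varepsilon+\frac32\varepsilon^2<2\varepsilon$ on $\Sigma$. Since $E$ projects onto a disc, $\dim_PE\ge2$. On the other hand, $\Sigma$ meets $O(r^{-2})$ of the $r$-squares, and by \eqref{flat} each gives a part of $E_0$ of diameter $O(r)$. Taking the closure does not change upper box dimension, so $\dim_PE\le\overline{\dim}_BE\le2$. This proves (2).

\section{$\dim_HK=\overline{\dim}_BK=5/2$}

Consider the straight segments
\[
\ell(p,a,t)=\Big(a+tp,\ b(p,a)+\frac t2p^2,\ t\Big),\qquad t\in I,
\]
and let $L$ be the closure of $\ell(\Sigma\times I)$. The map
\[
\Theta(u,v,t)=\big(-(1+t^2)u,\ v-tu,\ t\big)
\]
is a diffeomorphism of $\R^3$, and substitution in \eqref{curves} gives
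\[
\Theta(\ell(p,a,t))=\Phi\Big((-a,b(p,a)),\,t;\,p,\,a-\frac{p^2}{2}\Big).
\]
Taking closures, we get $K=\Theta(L)$. As $\Theta$ is bi-Lipschitz on compact sets, it suffices to prove $\overline{\dim}_BL\le5/2\le\dim_HL$.

For the upper bound, take $(p,a)\in\Sigma$ in the $r$-square with corner $(p_0,a_0)$. Write $\ell(p,a,t)=(u,v,t)$ and $\ell(p_0,a_0,t)=(u_0,v_0,t)$. Then $u-u_0=O(r)$, and by \eqref{flat}
\[
v-v_0-p_0(u-u_0)=b-b_0-p_0(a-a_0)+\frac t2(p-p_0)^2=O(r^2).
\]
So the segments from one square lie in a plank of size $O(1)\times O(r)\times O(r^2)$, which is covered by $O(r^{-3})$ cubes of side $r^2$. There are $O(r^{-2})$ squares, so $O(r^{-5})$ such cubes cover $\ell(\Sigma\times I)$. This holds for every $r=2^{-n}\varepsilon$, and hence $\overline{\dim}_BL\le5/2$.

For the lower bound we use the energy criterion in its Fourier form. Our convention is $\widehat\mu(k)=\int e^{-2\pi ik\cdot x}\,d\mu(x)$.

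\begin{theorem}[{\cite[Theorems 2.8 and 3.10]{Mat}}]\label{energy}
Let $0<\sigma<3$. If a compact set $L\subset\R^3$ carries a nonzero finite Borel measure $\mu$ with $\int_{\R^3}|\widehat\mu(k)|^2|k|^{\sigma-3}\,dk<\infty$, then $\dim_HL\ge\sigma$.
\end{theorem}

\begin{lemma}\label{lower}
Let $\Sigma\subset\R^2$ be any bounded Borel set of positive area, and let $b:\Sigma\to\R$ be any bounded Borel function. Then the closure $L$ of $\ell(\Sigma\times I)$ has $\dim_HL\ge5/2$.
\end{lemma}

\begin{proof}
Fix a nonzero smooth function $\chi\ge0$ supported in $I$. Let $\mu$ be the image under $\ell$ of the measure $\chi(t)\,dp\,da\,dt$ on $\Sigma\times I$. For $k=(k_1,k_2,k_3)$ put
\[
P_k(p)=k_1p+\frac{k_2}{2}p^2+k_3,\qquad g_{p,k_2}(a)=\mathbf 1_\Sigma(p,a)\,e^{-2\pi ik_2b(p,a)}.
\]
Since $k\cdot\ell(p,a,t)=k_1a+k_2b(p,a)+tP_k(p)$, integration in $t$ and $a$ gives
\[
\widehat\mu(k)=\int\widehat\chi(P_k(p))\,\widehat{g_{p,k_2}}(k_1)\,dp .
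\]

Let $k_2\neq0$. On completing the square, we see that $P_k(p)\in[m,m+1]$ confines $(p+k_1/k_2)^2$ to an interval of length $2/|k_2|$. It therefore confines $p$ to a set of measure at most $2(2/|k_2|)^{1/2}$. Summing over $m\in\mathbb Z$ and using the rapid decay of $\widehat\chi$, we get
\[
\int|\widehat\chi(P_k(p))|\,dp\lesssim|k_2|^{-1/2},
\]
with a constant depending only on $\chi$. The Cauchy--Schwarz inequality now yields
\[
|\widehat\mu(k)|^2\lesssim|k_2|^{-1/2}\int|\widehat\chi(P_k(p))|\,|\widehat{g_{p,k_2}}(k_1)|^2\,dp .
\]
Integrate first in $k_3$, which replaces $|\widehat\chi(P_k(p))|$ by the constant $\|\widehat\chi\|_1$. Then integrate in $k_1$ using Plancherel's theorem. Because $|g_{p,k_2}(a)|=\mathbf 1_\Sigma(p,a)$, the function $b$ drops out:
\begin{equation}\label{key}
\iint|\widehat\mu(k)|^2\,dk_1\,dk_3\lesssim|k_2|^{-1/2}\iint|g_{p,k_2}(a)|^2\,da\,dp=|\Sigma|\,|k_2|^{-1/2}.
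\end{equation}

Let $0<\sigma<5/2$. The integral in Theorem \ref{energy} converges over $|k|\le1$, since $\widehat\mu$ is bounded. For $|k|>1$ we have $|k|^{\sigma-3}\lesssim(1+|k_2|)^{\sigma-3}$, so \eqref{key} gives
\[
\int_{|k|>1}|\widehat\mu(k)|^2|k|^{\sigma-3}\,dk\lesssim|\Sigma|\int_\R|k_2|^{-1/2}(1+|k_2|)^{\sigma-3}\,dk_2<\infty .
\]
Thus $\dim_HL\ge\sigma$ for every $\sigma<5/2$.
\end{proof}

We have shown that $5/2\le\dim_HK\le\overline{\dim}_BK\le5/2$. This is (4), and Theorem \ref{main} is proved.

\begin{remark}
As Theorem \ref{main} is worded, the lower bound could also be forced by enlarging $E$. Choose a compact set $C\subset B_\varepsilon$ of Hausdorff and box dimension $3/2$, and adjoin $C\times\{(0,0)\}$ to $E$. This preserves (1), (2) and the upper bound, and adds to $K$ the set $C\times I$ of dimension $5/2$. Lemma \ref{lower} proves more: no enlargement is needed, and no other bounded Borel choice of $b$ gives a smaller dimension. It applies in particular to the set constructed in \cite{Du}.
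\end{remark}

\end{document}
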